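\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

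\begin{document}

\title{The log homotopy sequence of a proper morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy sequence of logarithmic fundamental groups is exact for every proper, finitely presented, log flat morphism of fs log schemes with reduced and connected log fibers. This is the logarithmic form of Grothendieck's theorem. It removes log smoothness, saturatedness and the base field from a theorem of Talpo \cite{Tal}. Without flatness and reducedness, we describe the kernel of the map of fundamental groups and give necessary and sufficient conditions for exactness. The main tool is a valuative criterion for the existence of a log Stein factorization.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the homotopy sequence attached to a proper morphism of log schemes, and the question of when it is exact.

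The model is Grothendieck's theorem \cite[X.1.4]{SGA1}. It says that the homotopy sequence of \'etale fundamental groups is exact for a proper flat morphism with geometrically reduced and connected fibers over a connected locally noetherian scheme. In contrast with its topological counterpart, it does not ask the morphism to resemble a fibration: the fibers may be singular, and their fundamental groups may jump.

In logarithmic geometry, finite \'etale covers are replaced by finite Kummer \'etale covers. Let $f\colon X\to S$ be a morphism of connected fs log schemes, $s\to S$ a log geometric point whose fiber $X_s=X\times_S s$ is connected, and $x$ a log geometric point of $X_s$. The sequence in question is
\begin{equation}\label{eq:seq}
\pi_1^\ket(X_s,x)\longrightarrow \pi_1^\ket(X,x)\longrightarrow \pi_1^\ket(S,s)\longrightarrow 1 .
\end{equation}
Hoshi \cite{Hos} proved its exactness when $f$ is proper and log smooth and $S$ is log regular. Talpo \cite[Theorem 4.1]{Tal} allowed $S$ to be any fs log scheme over a field, for $f$ proper, finitely presented, log smooth and saturated. He suggests that the smoothness assumption can be weakened, and that his log Stein factorization is a case of a more general statement \cite[Introduction and Remark 3.2]{Tal}.

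Our hypotheses involve only the simplest log geometric points. A \emph{rank one point} of $S$ is a morphism $t=\Spec(\bQ_{\geq0}\to k)\to S$ from a log point with $k$ algebraically closed. We say that $f$ has \emph{connected} (resp.\ \emph{reduced}) \emph{log fibers} if $X_t$ is connected (resp.\ reduced) for every rank one point $t$. Log smooth morphisms of finite presentation are log flat and have reduced log fibers.

\begin{theoremA}[Theorem \ref{thm:main}]
Let $f\colon X\to S$ be a proper, finitely presented, log flat morphism of fs log schemes with reduced log fibers, and assume that $S$ is connected. If one log geometric fiber of $f$ is connected, then all of them are, and \eqref{eq:seq} is exact for every log geometric point $s\to S$.
\end{theoremA}

For trivial log structures this is Grothendieck's theorem, and it contains the two logarithmic results just quoted. The morphism need not be saturated, integral or exact, and its underlying morphism of schemes need not be flat. The base may be non-noetherian and of mixed characteristic. The groups are the full profinite ones.

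Without flatness and reducedness the sequence can fail to be exact. Our second theorem says what happens then. Let $K$ be the kernel of $\pi_1^\ket(X)\to\pi_1^\ket(S)$, and let $I_s\subseteq K$ be the image of $\pi_1^\ket(X_s)$, which is well defined up to conjugation in $\pi_1^\ket(X)$. A \emph{test scheme} is the spectrum of a valuation ring with algebraically closed fraction field, equipped with any fs log structure.

\begin{theoremB}[Theorem \ref{thm:general} and Proposition \ref{prop:finite}]
Let $f\colon X\to S$ be any proper, finitely presented morphism of fs log schemes with connected log fibers, and assume that $S$ is connected.
\begin{enumerate}
\item The map $\pi_1^\ket(X)\to\pi_1^\ket(S)$ is surjective, and $K$ is the closed normal subgroup generated by the groups $I_t$, where $t$ runs over the rank one points. If $S$ is noetherian, these groups fall into finitely many conjugacy classes.
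\item The sequence \eqref{eq:seq} is exact at every log geometric point if and only if the groups $I_t$ are all conjugate.
\item It is exact at every log geometric point after every connected fs base change if and only if, for every test scheme $\Delta\to S$, the sequence of $X_\Delta\to\Delta$ is exact at some log geometric point over the generic point of $\Delta$.
\end{enumerate}
\end{theoremB}

For schemes, the description of the kernel in (1) goes back to \cite[IX, \S6]{SGA1}. We also prove exactness for a second class of morphisms, which need not be log flat. This gives a K\"unneth formula in which the proper factor has arbitrary singularities and an arbitrary fs log structure (Corollary \ref{cor:kunneth}). Examples \ref{ex:flat} and \ref{ex:strict} show that in Theorem A one cannot replace log flatness by flatness, nor test reducedness only at strict log geometric points. We do not study injectivity on the left; for a base which is a log point, see \cite[Theorem 4.4]{Tal}.

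As in \cite{SGA1,Hos,Tal}, the proofs go through a Stein factorization of $Y\to S$, for $Y$ a finite cover of $X$. We characterize the proper morphisms that admit one (Theorem \ref{thm:stein}). By results of F.~Kato and Tsuji, $Y\to S$ becomes saturated after locally extracting roots on $S$ and performing a log blow-up, and then its log fibers are ordinary fibers. Modifying the base in this way is an idea that we take from \cite{IKN,KN}. The modification is not a Kummer \'etale cover, because of the blow-up and because the order of the roots may be divisible by the residue characteristic. We show that the connected components of the fibers descend along it all the same.

\subsection*{Conventions}

There is no base field. Log structures live on the \'etale site, and log schemes are fs, except for log geometric points and the fibers over them. Fibered products are taken among saturated log schemes. The scheme underlying $X$ is $\ul X$. The words proper, finite, finitely presented, noetherian, reduced and connected refer to underlying schemes, and connected spaces are nonempty. For a monoid $P$ we put $A_P=\Spec(P\to\bZ[P])$. If $P$ is sharp we put $P^+=P\setminus\{0\}$, and the log point $\Spec(P\to k)$ over a field $k$ is given by sending $P^+$ to $0$. Unlike in \cite{Tal}, $\bQ$ is always the whole field of rational numbers.

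\section{Preliminaries}

\subsection{Log schemes}\label{sec:log}

Our general reference is \cite{Ogu}. Properness and finite presentation are preserved by fs base change.

Saturated morphisms are integral by definition. They are stable under base change, and their base changes are computed on the underlying schemes. A saturated log smooth morphism has geometrically reduced fibers. If $P\to Q$ is a local saturated homomorphism of sharp fs monoids, then it is injective, $Q^\gp/P^\gp$ is torsion-free, and $k[Q]/(P^+)$ is reduced for every field $k$. See \cite{Tsu} or \cite[\S I.4.8 and Theorem IV.4.3.6]{Ogu}.

A morphism $X\to S$ is \emph{log flat} if, fppf locally on $X$ and $S$, it has a chart $P\to Q$ with $P^\gp\to Q^\gp$ injective and $X\to S\times_{A_P}A_Q$ flat. This class contains the log smooth morphisms and is stable under composition and base change. An integral log flat morphism is flat \cite[\S IV.4.1 and Theorem IV.4.3.5]{Ogu}.

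\begin{lemma}\label{lem:ass}
Let $b=\Spec(P\to k)$ be an fs log point with $k$ algebraically closed, and let $Z\to b$ be log flat, saturated and of finite type. Then $Z\to b$ is strict at every associated point $z$ of $\ul Z$.
\end{lemma}

\begin{proof}
Put $Q=\oM_{Z,\bar z}$. An fppf cover of $\Spec k$ has a section, and an associated point lifts to an associated point of any fppf cover. So we may assume that there is an injective chart $P_1\to Q_1$ with $Z\to b\times_{A_{P_1}}A_{Q_1}$ flat. After localizing the monoids and shrinking $Z$, we have $P_1/P_1^\times=P$ and $Q_1/Q_1^\times=Q$.

As $P^\gp$ and $Q^\gp/P^\gp$ are free, we can choose splittings for which $P_1\to Q_1$ is the direct sum of $P_1^\times\to Q_1^\times$ and $P\to Q$. The scheme $b\times_{A_{P_1}}A_{Q_1}$ is then the product of a $k$-scheme with the spectrum of $R=k[Q]/(P^+)$. We obtain a flat map $\ul Z\to\Spec R$ sending $z$ to $\mathfrak m=(Q^+)$. Therefore $\mathfrak m$ is an associated prime of the reduced ring $R$, so $R_{\mathfrak m}$ is a field and $\mathfrak m=\mathfrak m^2$. This says that every irreducible element of $Q$ lies in $P^++Q$, and hence in $P$. Thus $Q=P$.
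\end{proof}

\subsection{Roots and subdivisions}

Let $P$ be a sharp fs monoid with dual cone $\sigma=\Hom(P,\bR_{\geq0})$, and let $\Sigma$ be a finite rational subdivision of $\sigma$. For $\tau\in\Sigma$ let $P_\tau\subseteq P^\gp$ consist of the elements that are nonnegative on $\tau$. The $A_{P_\tau}$ glue to a toric log scheme $A_\Sigma$, proper over $A_P$. Given a morphism $Z\to A_P$, not necessarily strict, and $n\geq1$, we set
\[
Z_n=Z\times_{A_P}A_{\frac1nP},\qquad Z_\Sigma=Z\times_{A_P}A_\Sigma,\qquad Z_{n,\Sigma}=(Z_n)_\Sigma .
\]

\begin{lemma}\label{lem:toric}\leavevmode
\begin{enumerate}
\item The map $Z_n\to Z$ is finite and surjective. It is Kummer \'etale if $n$ is invertible on $Z$. It is a homeomorphism if $Z$ has characteristic $p$ and $n$ is a power of $p$.
\item The map $\ul{Z_\Sigma}\to\ul Z$ is proper, and its geometric fibers are connected and simply connected.
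\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness, properness and Kummer \'etaleness follow by base change. The remaining claims concern geometric fibers, so let $Z=\Spec(R\to k)$ with $R$ sharp and $k$ algebraically closed. The map to $A_P$ is a homomorphism $(u,\theta)\colon P\to k^\times\oplus R$. Translation by $u\in\Hom(P^\gp,k^\times)$ is an automorphism of $A_{P,k}$ that lifts to $A_{\frac1nP,k}$ and to $A_{\Sigma,k}$. We may therefore assume $u=1$, so that $Z\to A_P$ factors through the inclusion of $Z$ as the vertex of $A_{R,k}$.

(1) We have $\ul{Z_n}=\Spec k[R']/(R^+)$, where $R'$ is the saturation of $R\oplus_P\frac1nP$. The map $R^\gp\to R'^\gp$ is injective and $nR'\subseteq R$. Hence the units of $R'$ form a finite group $C$ killed by $n$, and every other element of $R'$ is nilpotent on $Z_n$. So $Z_n$ is homeomorphic to $\Spec k[C]$. This is nonempty, and is a single point if $n$ is a power of the characteristic.

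(2) Let $\Sigma'$ be the subdivision of $\rho=\Hom(R,\bR_{\geq0})$ pulled back from $\Sigma$. Then $\ul{Z_\Sigma}$ is the fiber of $A_{\Sigma',k}\to A_{R,k}$ over the vertex. Its support is the union of the orbit closures $V(\tau)$, where $\tau$ runs over the cones of $\Sigma'$ meeting the interior $\rho^\circ$ of $\rho$. Each $V(\tau)$ is a proper normal rational variety, and so is simply connected \cite[XI.1.2]{SGA1}. An intersection of such varieties is $V(\tau')$, where $\tau'$ is the smallest cone of $\Sigma'$ containing the given ones, and is empty if there is no such cone.

By descent along finite surjections \cite[IX.4.7]{SGA1}, a finite \'etale cover of $\ul{Z_\Sigma}$ thus amounts to a finite set for each $\tau$ and a bijection for each nonempty double intersection, subject to the cocycle condition on nonempty triple intersections. Now the open stars of the same cones $\tau$ form an open cover of $\rho^\circ$. They are contractible and obey the same rule for intersections. So the same data describe the finite covering spaces of the convex set $\rho^\circ$. It follows that the category of finite \'etale covers of $\ul{Z_\Sigma}$ is the category of finite sets.
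\end{proof}

The following theorem is \cite[Theorem 1.1 and Corollary 1.2]{Kat}; its last step is \cite[II.3.4]{Tsu}. One takes for $n$ a common multiple of the integers attached there to the affine pieces of the log blow-up.

\begin{theorem}[F.~Kato, Tsuji]\label{thm:sat}
Let $Y\to S$ be a quasi-compact morphism of fs log schemes, $\bar s$ a geometric point of $\ul S$, and $P=\oM_{S,\bar s}$. After replacing $S$ by an affine \'etale neighborhood of $\bar s$ with a chart $S\to A_P$, there are $n$ and $\Sigma$ such that $Y_{n,\Sigma}\to S_{n,\Sigma}$ is saturated.
\end{theorem}

\subsection{The logarithmic fundamental group}\label{sec:pi1}

A \emph{log geometric point} is a log point $s=\Spec(\Omega\to k)$, where $k$ is separably closed and $\Omega$ is a sharp saturated monoid, divisible by every integer invertible in $k$. Following \cite{Tal}, we call $s\to S$ \emph{strict} if $\Omega$ is obtained from the stalk of $\oM_S$ by inverting those integers. We abbreviate Kummer \'etale to \emph{k\'et}, and finite Kummer \'etale to \emph{fk\'et}.

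We use the following facts from \cite[\S\S2--4]{Ill}; for log schemes that are not noetherian or not fs, see \cite[\S4]{AHLS}. The k\'et site is subcanonical, and log geometric points lift along k\'et coverings. The fk\'et covers of $X$ are the locally constant k\'et sheaves of finite sets. If $X$ is connected they form a Galois category, with group $\pi_1^\ket(X,x)$; in particular every nonempty fk\'et cover of $X$ is surjective. If $X$ is fs and strictly local, with a chart by the stalk $Q$ of $\oM_X$ at the closed point, then its connected fk\'et covers have the form $X\times_{A_Q}A_{Q'}$, where $Q\subseteq Q'$ is a Kummer extension of sharp fs monoids of index invertible on $X$.

We also need proper base change for ordinary covers \cite[Tag 0A48]{Sta}:
\begin{itemize}
\item[(PBC)] a scheme proper over a henselian local ring has the same finite \'etale covers, and hence the same open and closed subsets, as its closed fiber.
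\end{itemize}

\subsection{Log geometric fibers}

Rank one points, and morphisms with connected or reduced log fibers, were defined in the introduction.

\begin{definition}
A morphism is \emph{log separable} if it is finitely presented and log flat, and has reduced log fibers.
\end{definition}

These properties are stable under base change. We will often use the next remark without comment.

\begin{remark}\label{rem:rankone}
Every point of $\ul S$ with values in an algebraically closed field underlies a rank one point of $S$, because a sharp fs monoid has a local homomorphism to $\bN$. Consequently, the fibers of a saturated morphism over rank one points are, as schemes, precisely its ordinary geometric fibers.

Rank one points lift along $Z_{n,\Sigma}\to Z$. Indeed, a homomorphism $P\to k^\times\oplus\bQ_{\geq0}$ extends to $\frac1nP^\gp\to k^\times\oplus\bQ$ by divisibility. Its second component lies in some $\tau\in\Sigma$, and is then nonnegative on $\frac1nP_\tau$.
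\end{remark}

\begin{lemma}\label{lem:conn}
Let $g\colon Z\to U$ be proper with connected log fibers. Then $Z_s$ is connected for every log geometric point $s\to U$, and the geometric fibers of $\ul g$ are connected. In particular $g$ is surjective, and $Z$ is connected if $U$ is.
\end{lemma}

\begin{proof}
Let first $b\to U$ be a morphism from an fs log point with algebraically closed field, and put $W=Z\times_Ub$. Apply Theorem \ref{thm:sat} to $W\to b$. The scheme $b_n$ has one point, so $b_{n,\Sigma}$ is connected by Lemma \ref{lem:toric}. The proper saturated morphism $W_{n,\Sigma}\to b_{n,\Sigma}$ has connected geometric fibers by Remark \ref{rem:rankone}. Hence $W_{n,\Sigma}$ is connected. It surjects onto $W$ by Lemma \ref{lem:toric}, so $W$ is connected. Taking $b\to U$ to be a strict morphism gives the claims about $\ul g$.

Now let $s=\Spec(\Omega\to k)$. Replacing $k$ by its algebraic closure does not change the space $Z_s$. Then $Z_s$ is the cofiltered limit, along affine maps, of the $Z\times_U\Spec(R\to k)$, where $R$ runs over the sufficiently large fs submonoids of $\Omega$. These are proper over $k$ and connected, so their limit is connected.
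\end{proof}

\begin{lemma}\label{lem:sep}\leavevmode
\begin{enumerate}
\item A saturated log separable morphism is flat with geometrically reduced fibers.
\item A finitely presented log smooth morphism is log separable.
\item If $X\to S$ is log separable and $Y\to X$ is fk\'et, then $Y\to S$ is log separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Section \ref{sec:log} and Remark \ref{rem:rankone}. In (2) and (3) only the reducedness of the log fibers needs proof. Since rank one points lift to $S_{n,\Sigma}$, Theorem \ref{thm:sat} lets us assume that the morphisms to $S$ are saturated (in (3), apply it to $X\sqcup Y$). Then (2) was recalled in Section \ref{sec:log}.

For (3) we may further assume that $S$ is an fs log point with algebraically closed field. Then $\ul X$ is reduced, and we must show that $\ul Y$ is. Let $y$ be an associated point of $\ul Y$, with image $x$. By Lemma \ref{lem:ass} the composite $\oM_S\to\oM_{X,\bar x}\to\oM_{Y,\bar y}$ is bijective. The second map is injective, so it is bijective too. Thus $Y\to X$ is strict, hence \'etale, near $y$, and $\cO_{Y,y}$ is reduced. A noetherian scheme that is reduced at its associated points is reduced.
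\end{proof}

\section{Log Stein factorization}

In this section we determine which proper morphisms have a Stein factorization through an fk\'et cover, and then give two classes of such morphisms.

\begin{definition}
A \emph{log Stein factorization} of a proper morphism $g\colon Y\to S$ is a factorization $Y\to T\to S$ in which $T\to S$ is fk\'et and $Y\to T$ has connected log fibers.
\end{definition}

The map $Y\to T$ is then proper, and the factorization is preserved by fs base change. For a log geometric point $s\to S$, the fiber $T_s$ is a finite disjoint union of copies of $s$, so Lemma \ref{lem:conn} gives
\begin{equation}\label{eq:pi0}
\pi_0(Y_s)=\pi_0(T_s).
\end{equation}

A test scheme $\Delta$ is strictly henselian, with algebraically closed residue field. We write $\eta$ for its generic point. For $Z$ over $\Delta$, we write $\ul Z_\eta$ for the generic fiber of $\ul Z\to\ul\Delta$.

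\begin{theorem}\label{thm:stein}
For a proper, finitely presented morphism $g\colon Y\to S$ of fs log schemes, the following are equivalent.
\begin{enumerate}
\item[(i)] The morphism $g$ has a log Stein factorization.
\item[(ii)] For every test scheme $\Delta\to S$ such that $Z=Y\times_S\Delta$ is saturated over $\Delta$, the map $\pi_0(\ul Z_\eta)\to\pi_0(\ul Z)$ is bijective.
\end{enumerate}
The factorization is unique up to unique isomorphism.
\end{theorem}

We first show that the problem is local, and then treat the case of schemes.

\begin{lemma}\label{lem:glue}
Let $g\colon Y\to S$ be proper. Suppose that $S$ has a k\'et covering by log schemes $U$ such that $Y_U$ is a finite disjoint union of open subschemes $Z_1,\dots,Z_r$, each with connected log fibers over $U$. Then $g$ has a unique log Stein factorization.
\end{lemma}

\begin{proof}
For $W\to S$ k\'et, let $T(W)$ be the set of open and closed subschemes of $Y_W$ with connected log fibers over $W$. This is a sheaf, because open and closed subschemes satisfy k\'et descent and rank one points lift along k\'et coverings.

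Let $U$ be as in the statement, let $W\to U$ be k\'et, and let $Z\in T(W)$. By Lemma \ref{lem:conn}, the topological fiber of $Z$ over a point of $W$ equals that of exactly one $(Z_i)_W$. So the images $W_i$ of the $Z\cap(Z_i)_W$ partition $W$. They are closed by properness, hence also open, and $Z$ agrees with $(Z_i)_W$ over $W_i$. Thus $T|_U$ is the constant sheaf with value $\{1,\dots,r\}$, and $T$ is represented by an fk\'et cover of $S$.

Define a $U$-morphism $Y_U\to T_U$ by sending $Z_i$ to the $i$-th sheet. It is characterized by the property that the preimage of each local section $Z$ of $T$ is the subscheme $Z$. These morphisms therefore glue to a morphism $Y\to T$, which has connected log fibers. If $Y\to T'\to S$ is another log Stein factorization, taking preimages of sections defines a map $T'\to T$, the only one compatible with the maps from $Y$. It is bijective on stalks by \eqref{eq:pi0}.
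\end{proof}

\begin{lemma}\label{lem:schemes}
Let $Z\to B$ be a proper, finitely presented morphism of schemes. Suppose that $\pi_0((Z_V)_\eta)\to\pi_0(Z_V)$ is bijective for every map $\Spec V\to B$, where $V$ is a valuation ring with algebraically closed fraction field. Then there is a factorization $Z\to E\to B$ with $E\to B$ finite \'etale, such that the geometric fibers of $Z\to E$ are connected.
\end{lemma}

\begin{proof}
Let $\wt B$ be a strict henselization of $B$. By (PBC), $Z_{\wt B}$ is a finite disjoint union of schemes $Z_i$ with connected, hence geometrically connected, closed fibers. Given $\xi\in\wt B$, choose a valuation ring $V$ of an algebraic closure of $\kappa(\xi)$ with a local map $\Spec V\to\wt B$ extending $\xi$. The scheme $(Z_i)_V$ is proper over $V$ with connected closed fiber, so it is connected. By hypothesis its generic fiber is connected as well. Thus all geometric fibers of $Z_i\to\wt B$ are connected.

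The number of connected components of the geometric fibers of a finitely presented morphism is a locally constructible function. So both the decomposition and this property of its pieces descend to an \'etale neighborhood \cite[9.7.9 and 8.3.4]{EGA}. We conclude by Lemma \ref{lem:glue}, with trivial log structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Uniqueness follows from Lemma \ref{lem:glue}, since fk\'et covers split k\'et locally.

(i)$\Rightarrow$(ii). We may assume that $S=\Delta$ and that $g$ is saturated. The map $Y\to T$ is surjective by Lemma \ref{lem:conn}. At a geometric point of $Y$, let $P\to P'\to Q$ be the stalks of $\oM_S$, $\oM_T$ and $\oM_Y$. Since $P\to P'$ is Kummer and $P\to Q$ is injective, the finite group $P'^\gp/P^\gp$ embeds in the torsion-free group $Q^\gp/P^\gp$. Hence $P'=P$. So $T\to\Delta$ is strict and finite \'etale, and therefore split. Thus $\ul Y$ is a finite disjoint union of proper $\ul\Delta$-schemes with connected fibers, which gives (ii).

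(ii)$\Rightarrow$(i). Fix a geometric point $\bar s$ of $\ul S$, of characteristic exponent $p$. We verify the hypothesis of Lemma \ref{lem:glue} near $\bar s$. By Theorem \ref{thm:sat} we may assume that $S$ is affine, has a chart by $P=\oM_{S,\bar s}$, and that
\[
Y'=Y_{n,\Sigma}\longrightarrow S'=S_{n,\Sigma}
\]
is saturated. Write $n=mp^a$ with $m$ prime to $p$, and shrink $S$ so that $m$ is invertible. We will decompose $Y_m$ over the k\'et cover $S_m$ of $S$.

A map $\Spec V\to\ul{S'}$ as in Lemma \ref{lem:schemes} becomes a test scheme when given the pullback log structure, and the base change of $Y$ to it is saturated. So by (ii) that lemma applies. It gives $\ul{Y'}\to E\to\ul{S'}$, where the first map has connected geometric fibers and the second is finite \'etale.

Let a tilde denote base change to the strict henselization $\wt S$ of $S$ at $\bar s$. The scheme $\wt S_n$ is finite over $\wt S$, and its closed fiber $\Spec\kappa(\bar s)[\frac1nP]/(P^+)$ is a single point. So it is strictly local. By Lemma \ref{lem:toric}(2) and (PBC), the scheme underlying $\wt S'$ is connected and simply connected. Hence $\wt E$ is a disjoint union of $r$ copies of it. Write $\wt Y'=\bigsqcup_{i=1}^r\wt Z'_i$ for the resulting decomposition.

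We claim that both maps
\[
\wt Y'\longrightarrow\wt Y_n\longrightarrow\wt Y_m
\]
induce bijections on open and closed subsets. The first is proper with connected fibers, by Lemma \ref{lem:toric}(2). The second is a map of proper $\wt S$-schemes, and is a homeomorphism on closed fibers by Lemma \ref{lem:toric}(1), applied to the monoid $\frac1mP$ and the integer $p^a$. So for it the claim follows from (PBC).

Consequently $\wt Y_m=\bigsqcup_i\wt Z_i$, where $\wt Z_i$ has preimage $\wt Z_i'$ in $\wt Y'$. All these data descend to an \'etale neighborhood of $\bar s$. We may thus assume that $E$ is split and that $Y_m=\bigsqcup_iZ_i$, where $Z_i\times_{S_m}S'$ is the part of $Y'$ over the $i$-th sheet of $E$. A rank one point $t\to S_m$ lifts to $S'$. Since $Y'\to S'$ is saturated, the scheme underlying $(Z_i)_t$ is a geometric fiber of $\ul{Y'}\to E$, and so it is connected. Lemma \ref{lem:glue} finishes the proof.
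\end{proof}

\begin{corollary}\label{cor:stein}
Every proper log separable morphism of fs log schemes has a log Stein factorization.
\end{corollary}

\begin{proof}
In the situation of (ii), the map $\ul Z\to\ul\Delta$ is proper, finitely presented and flat with geometrically reduced fibers, by Lemma \ref{lem:sep}(1). Its usual Stein factorization is therefore finite \'etale over $\ul\Delta$ \cite[Tag 0BUN]{Sta}, hence split. This gives (ii).
\end{proof}

Together with Lemma \ref{lem:sep}, this extends \cite[Proposition 3.1]{Tal}. In our second class of morphisms, log flatness is replaced by a condition on the strata of the log structure. Let $\oM^\gp_{X/S}$ be the cokernel of $f^{-1}\oM_S^\gp\to\oM_X^\gp$.

\begin{definition}\label{def:equi}
A finitely presented saturated morphism $f\colon X\to S$ is \emph{equistratified} if
\begin{enumerate}
\item[(a)] some closed subscheme of $\ul X$ with the same support is flat and finitely presented over $\ul S$, with geometrically reduced fibers, and
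\item[(b)] $\ul X$ is a union of locally closed subschemes $X_\alpha$, flat over $\ul S$, along each of which $\oM^\gp_{X/S}$ has constant rank.
\end{enumerate}
\end{definition}

This property is stable under base change, because for a saturated morphism the formation of $\ul X$ and of $\oM^\gp_{X/S}$ commutes with base change. It holds for any fs log scheme of finite type over an algebraically closed field with the trivial log structure.

\begin{proposition}\label{prop:equi}
If $f\colon X\to S$ is proper and equistratified and $Y\to X$ is fk\'et, then $Y\to S$ has a log Stein factorization.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:stein} we may assume that $S=\Delta$ is a test scheme and that $Y\to\Delta$ is saturated, and we must show that $j\colon\ul Y_\eta\to\ul Y$ is bijective on $\pi_0$. For a geometric point $y$ of $\ul Y$, let $\Phi_y$ be the generic fiber of the strict localization $Y_{(y)}$. It suffices to show that each $\Phi_y$ is connected, since then $\bZ/2\to j_*\bZ/2$ is an isomorphism of \'etale sheaves.

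Let $x$ be the image of $y$ in $\ul X$, and define $\Phi_x$ in the same way. A flat, finitely presented morphism with geometrically reduced fibers is locally $0$-acyclic, which means that the induced maps of strict localizations have connected geometric fibers \cite[XV.4.1]{SGA4}. So $\Phi_x$ is connected, by (a). As $\Phi_y\to\Phi_x$ is fk\'et, each connected component of $\Phi_y$ surjects onto $\Phi_x$. It is therefore enough to find a point of $\Phi_x$ with only one preimage.

Let $P\subseteq Q\subseteq Q'$ be the stalks of $\oM_S$, $\oM_X$ and $\oM_Y$ at $y$, so that $Y_{(y)}=X_{(x)}\times_{A_Q}A_{Q'}$. Choose $X_\alpha$ containing $x$. Since it is flat over $\ul\Delta$, some point $x'\in\Phi_x$ lies over $X_\alpha$. Let $F\subseteq Q$ be the face of elements invertible at $x'$, and let $F'\subseteq Q'$ be the face of elements with a positive multiple in $F$. The stalks of $\oM^\gp_{X/S}$ at $x$ and $x'$ are $Q^\gp/P^\gp$ and $Q^\gp/(P^\gp+F^\gp)$, and they have the same rank. So every element of $F'$ is torsion modulo $P^\gp$. But $Q'^\gp/P^\gp$ is torsion-free, because $Y\to\Delta$ is saturated. Hence $F'\subseteq Q'\cap Q^\gp=Q$, and $F'=F$.

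A geometric point of $Y_{(y)}$ over $\bar x'$ is an extension of $Q\to\kappa(\bar x')$ to $Q'$. Such an extension vanishes outside $F'$ and is prescribed on $F'=F$. So it is unique, as required.
\end{proof}

\section{The homotopy exact sequence}

We begin with arbitrary proper morphisms. Let $f\colon X\to S$ be proper and finitely presented with connected log fibers, and let $S$ be connected. By Lemma \ref{lem:conn}, $X$ and all the log geometric fibers $X_s$ are connected. Fix a base point, put $G=\pi_1^\ket(X)$, and let $K$ be the kernel of $G\to\pi_1^\ket(S)$.

For each log geometric point $s\to S$, a choice of base point of $X_s$ and of a path defines the image $I_s\subseteq G$ of $\pi_1^\ket(X_s)$. It is a closed subgroup, and other choices give conjugates of it. It lies in $K$, because the fk\'et covers of $S$ split over $s$. If $Y\to X$ is the fk\'et cover attached to a finite $G$-set $\Lambda$, then
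\begin{equation}\label{eq:orbits}
\pi_0(Y_s)=I_s\backslash\Lambda .
\end{equation}

The map $G\to\pi_1^\ket(S)$ is surjective: if $T\to S$ is a connected fk\'et cover, then $X\times_ST$ is connected by Lemma \ref{lem:conn}. So \eqref{eq:seq} is exact at $s$ if and only if $I_s=K$.

\begin{theorem}\label{thm:general}
Let $f\colon X\to S$ be as above.
\begin{enumerate}
\item The group $K$ is the smallest closed normal subgroup of $G$ containing $I_t$ for every rank one point $t$.
\item The following are equivalent:
\begin{enumerate}
\item the groups $I_t$, for $t$ a rank one point, are all conjugate;
\item for every fk\'et cover $Y\to X$, the composite $Y\to S$ has a log Stein factorization;
\item the sequence \eqref{eq:seq} is exact at every log geometric point.
\end{enumerate}
\item These conditions hold after every base change to a connected fs log scheme if and only if, for every test scheme $\Delta\to S$, the sequence of $X_\Delta\to\Delta$ is exact at some log geometric point over $\eta$.
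\end{enumerate}
\end{theorem}

The proof rests on the fact that, for covers of $X$, the criterion of Theorem \ref{thm:stein} reduces to counting.

\begin{lemma}\label{lem:count}
Let $Y\to X$ be fk\'et, and let $\Delta\to S$ be a test scheme over which $Z=Y_\Delta$ is saturated. Let $s_1$ and $s_0$ be log geometric points of $\Delta$ over the generic and the closed point. If $\#\pi_0(Y_{s_1})\leq\#\pi_0(Y_{s_0})$, then $\pi_0(\ul Z_\eta)\to\pi_0(\ul Z)$ is bijective.

In particular, if $\#\pi_0(Y_t)$ is the same for all rank one points $t$ of $S$, then $Y\to S$ has a log Stein factorization.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conn}, $X_\Delta$ is connected and surjects onto $\Delta$. Each connected component of $Z$ surjects onto $X_\Delta$, and so meets $\ul Z_\eta$. Thus the map is surjective. Since $Z\to\Delta$ is saturated, the schemes underlying $Y_{s_1}$ and $Y_{s_0}$ are obtained from the generic and the closed fiber of $\ul Z$ by extending their algebraically closed ground fields. Using (PBC), we see that the source of our map has $\#\pi_0(Y_{s_1})$ elements and the target has $\#\pi_0(Y_{s_0})$ elements. This proves the first claim. The second follows by Theorem \ref{thm:stein}, taking $s_0$ and $s_1$ of rank one.
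\end{proof}

\begin{lemma}\label{lem:galois}
Let $N\subseteq G$ be an open normal subgroup, with Galois cover $Y\to X$. If $Y\to S$ has a log Stein factorization $Y\to T\to S$, then $NI_s=NK$ for every log geometric point $s$.
\end{lemma}

\begin{proof}
Since $Y$ surjects onto $T$, the latter is connected. So $X\times_ST$ corresponds to a transitive $G$-set on which $K$ acts trivially. The map $Y\to X\times_ST$ shows that this set is a quotient of $G/N$, and hence $\deg(T/S)\leq[G:NK]$. On the other hand $\deg(T/S)=[G:NI_s]$ by \eqref{eq:pi0} and \eqref{eq:orbits}. As $NI_s\subseteq NK$, the two subgroups agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) Let $N$ be an open normal subgroup containing all the $I_t$, with Galois cover $Y$. Then $\#\pi_0(Y_t)=[G:N]$ for all $t$. By Lemmas \ref{lem:count} and \ref{lem:galois} we get $NK=NI_t=N$, so $K\subseteq N$. Every closed normal subgroup is an intersection of open normal subgroups, and (1) follows.

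(2) The implication (a)$\Rightarrow$(b) follows from \eqref{eq:orbits} and Lemma \ref{lem:count}. If (b) holds, then $NI_s=NK$ for all $N$ by Lemma \ref{lem:galois}, so the closed subgroups $I_s$ and $K$ coincide. This is (c), and (c)$\Rightarrow$(a) is clear.

(3) The condition on test schemes is necessary, and it is stable under base change. So it is enough to deduce (b) from it. Let $Y\to X$ be fk\'et, and let $\Delta\to S$ be a test scheme over which $Y_\Delta$ is saturated. Choose $s_1$ over $\eta$ at which the sequence of $X_\Delta\to\Delta$ is exact, and any $s_0$ over the closed point. In $\pi_1^\ket(X_\Delta)$, the image of $\pi_1^\ket(X_{s_1})$ is the whole kernel, so it contains the image of $\pi_1^\ket(X_{s_0})$. Hence $\#\pi_0(Y_{s_1})\leq\#\pi_0(Y_{s_0})$. We conclude by Lemma \ref{lem:count} and Theorem \ref{thm:stein}.
\end{proof}

We can now prove the logarithmic form of Grothendieck's theorem.

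\begin{theorem}\label{thm:main}
Let $f\colon X\to S$ be a proper morphism of fs log schemes with $S$ connected. Assume that $f$ is log separable, or that it is equistratified. If one log geometric fiber of $f$ is connected, then all of them are, and the sequence
\[
\pi_1^\ket(X_s,x)\longrightarrow \pi_1^\ket(X,x)\longrightarrow \pi_1^\ket(S,s)\longrightarrow 1
\]
is exact for every log geometric point $s\to S$ and every log geometric point $x$ of $X_s$.
\end{theorem}

\begin{proof}
For every fk\'et cover $Y\to X$, the map $Y\to S$ has a log Stein factorization. This follows from Lemma \ref{lem:sep}(3) and Corollary \ref{cor:stein} in the first case, and from Proposition \ref{prop:equi} in the second. For $Y=X$, the cover $T\to S$ has degree one by \eqref{eq:pi0}. So $T=S$, and $f$ has connected log fibers. The theorem now follows from Lemma \ref{lem:conn} and Theorem \ref{thm:general}(2).
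\end{proof}

It remains to prove the finiteness assertion of Theorem B.

\begin{proposition}\label{prop:finite}
In the situation of Theorem \ref{thm:general}, assume that $S$ is noetherian. Then there are finitely many connected fs log schemes $B_j$ of finite type over $S$ such that each $X\times_SB_j\to B_j$ is equistratified and each rank one point of $S$ lifts to some $B_j$. Consequently the groups $I_t$ fall into finitely many conjugacy classes.
\end{proposition}

\begin{proof}
The first claim does not involve the connectedness of $S$. By Theorem \ref{thm:sat}, Remark \ref{rem:rankone} and quasi-compactness, we may assume for its proof that $f$ is saturated. We then take the $B_j$ strict over $S$, and we need them to be jointly surjective.

Let $\xi$ be a generic point of $S$. There is a finite extension $L$ of $\kappa(\xi)$ such that $(\ul X_L)_{\mathrm{red}}$ is geometrically reduced. Choose an integral scheme $B$ of finite type over $\ul S$ with function field $L$. The rank of $\oM^\gp_{X/S}$ is a constructible function, so $\ul X_B$ is a finite union of locally closed subschemes on which it is constant. After shrinking $B$, these subschemes and $(\ul X_B)_{\mathrm{red}}$ are flat over $B$, and the latter has geometrically reduced fibers \cite[6.9.1 and 9.7.7]{EGA}. Thus $X_B\to B$ is equistratified. The image of $B$ contains an open neighborhood of $\xi$, and we finish by noetherian induction.

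Let $K_j$ be the kernel of $\pi_1^\ket(X\times_SB_j)\to\pi_1^\ket(B_j)$. If $t$ lifts to $B_j$, then $\pi_1^\ket(X_t)$ surjects onto $K_j$ by Theorem \ref{thm:main}. So $I_t$ is conjugate to the image of $K_j$ in $G$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:general}(1), a proper, finitely presented morphism whose fibers over rank one points are connected and simply connected induces an isomorphism of log fundamental groups. For a log blow-up these fibers are points, and one recovers the invariance theorem of Fujiwara and Kato \cite[\S6]{Ill}.
\end{remark}

We next show that the hypotheses cannot be weakened in the most obvious ways.

\begin{example}[Flatness does not replace log flatness]\label{ex:flat}
Let $S=\Spec\bC[[q]]$ with the trivial log structure, and let $X$ be the same scheme with the log structure of its closed point. The map $X\to S$ is saturated, is the identity on schemes, and has reduced and connected log fibers. Here $K=\widehat\bZ(1)$, while $I_s$ is trivial for $s$ the geometric generic point.
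\end{example}

The other two examples use the classical construction of multiple fibers. Fix a complex elliptic curve $E$ and a point $e\in E$ of order two. For a finite flat double cover $C\to B$ of projective $\bC[[q]]$-schemes, let $X(C)$ be the quotient of $C\times E$ by the involution that acts as the covering involution on $C$ and as translation by $e$ on $E$. Then $X(C)\to B$ is proper and flat with connected geometric fibers, and $C\times E\to X(C)$ is an \'etale double cover.

\begin{example}[Strict points do not suffice]\label{ex:strict}
Let $S=\Spec(\bN^2\to\bC[[q]])$, where both generators map to $q$. Let $B\to S$ be the log blow-up of the ideal they generate, so that $\ul B=\{qz_0=qz_1\}\subseteq\bP^1_{\bC[[q]]}$. Let $C\to\ul B$ be the double cover
\[
w^2=z_1^2-z_0^2+qz_0^2 .
\]
Give $C$ and $X=X(C)$ the log structures pulled back from $B$. Then $X\to S$ is proper and log flat with connected log fibers.

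Let $s_1$ and $s_0$ be the strict log geometric points over the generic and the closed point of $S$. The fiber $C_{s_1}$ consists of two reduced points. The fiber $C_{s_0}$ is the limit of the smooth connected curves $w^2=y_1^{2n}-y_0^{2n}$. So all strict log geometric fibers of $X$ are reduced. Yet the double cover $C\times E$ splits over $X_{s_1}$ and is connected over $X_{s_0}$. Since $I_{s_0}\subseteq K$, it follows that $I_{s_1}\neq K$.
\end{example}

\begin{example}[No Stein factorization in general]
One might hope that every proper morphism factors as a morphism with connected log fibers followed by a finite Kummer morphism of fs log schemes, not necessarily log \'etale. This is false, even for integral log flat morphisms.

Let $S=\Spec(\bN\to\bC[[q]])$ with $1\mapsto0$, let $C=\Spec\bC[[q^{1/2}]]$, and give $X=X(C)$ the log structure pulled back from $S$. Let $Y\to X$ be the sum of the two k\'et $\bZ/2$-torsors $C\times E$ and $X\times_SS_2$. \'Etale locally on $X$ it is isomorphic to the second torsor, so the geometric fibers of $\ul Y\to\ul S$ are connected. Over a rank one point $t$ it is isomorphic to the first. So $Y_t$ has two components if $t$ lies over the generic point, and one otherwise.

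Suppose that $Y\to T\to S$ is a factorization of the kind described. As $Y\to T$ is surjective, the geometric fibers of $\ul T\to\ul S$ are single points. The stalk of $\oM_T$ at the closed point is $\frac1d\bN$ for some $d$. Its generator maps to a nilpotent function, so the stalk at the other point is the same. Thus for every rank one point $t$, the reduction of $T_t$ consists of $d$ rank one points, and $Y_t$ has $d$ components. This is a contradiction.
\end{example}

We end with the K\"unneth formula, which is obtained in \cite[Remark 4.6]{Tal} when the proper factor is log smooth.

\begin{corollary}\label{cor:kunneth}
Let $k$ be an algebraically closed field with the trivial log structure, and let $X$ and $S$ be connected fs log schemes over $k$. Assume that $X$ is proper and that $\ul S$ has a $k$-point. Then the natural map
\[
\pi_1^\ket(X\times_kS)\longrightarrow\pi_1^\ket(X)\times\pi_1^\ket(S)
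\]
is an isomorphism.
\end{corollary}

\begin{proof}
The projection $X\times_kS\to S$ is proper and equistratified with connected log fibers, so it is surjective on fundamental groups. Let $K_S$ be the kernel. The claim is equivalent to the bijectivity of $K_S\to\pi_1^\ket(X)$. Let $b$ be a $k$-point of $S$ with the induced log structure. By Theorem \ref{thm:main} the map $K_b\to K_S$ is surjective. So the claim for $(X,b)$ implies the claim for $(X,S)$.

Now $b$ is proper and $\ul X$ has a $k$-point. Exchanging the two factors, the same argument reduces us to the case in which both are log points over $k$. That case follows from the formula $\pi_1^\ket(\Spec(R\to k))=\Hom(R^\gp,\varprojlim_n\mu_n(k))$, where $n$ runs over the integers invertible in $k$ \cite[\S4]{Ill}.
\end{proof}

\end{document}
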